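# Stability and instability of the multisoliton solutions of the multi-component Fokas-Lenells equation with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuno announced determinantal formulas for the dark and bright-dark $N$-soliton solutions of the $n$-component Fokas-Lenells system. We decide whether these solutions survive a perturbation of the initial data. For equal signs of the nonlinearity, a nondegenerate plane wave and distinct spectral parameters, the answer depends only on the background. Suppose that it has a single wavenumber $k$ and an amplitude $\rho$ with $k(1+k\rho^2)>0$. Then, for all $n$ and $N$, data near an $N$-soliton in the energy space give a unique global solution that stays near the orbit of the soliton. On every other background there are exact solutions that start arbitrarily close to the soliton and move arbitrarily far from its orbit. A proof of the formulas and of their regularity is included.

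## 1. Introduction

We write the Lax pair of the multi-component Fokas-Lenells (FL) system as
$$f_x=z^{-1}(if-u_x^\dagger g),\qquad g_x=u_xf,\tag{1.1a}$$
$$f_t=i(|u|^2-z)f-iu^\dagger g,\qquad g_t=-izuf-iuu^\dagger g.\tag{1.1b}$$
Here $z$ is the spectral parameter, $f$ is a scalar, and $u,g\in\mathbb C^n$ are columns. The two equations are compatible when
$$u_{xt}=Pu-i|u|^2u_x,\qquad P=1-iu^\dagger u_x.\tag{1.2}$$
For $n=1$ this is the FL equation [1, 2], and for $n=2$ it is the coupled FL system [3]. It is the system of [4] with all signs $\sigma_j=1$. Complex conjugation gives the case where all $\sigma_j=-1$.

The background is the plane wave $u^0$ with components
$$u^0_s=\rho_se^{i(k_sx-\omega_st)}\quad(s\le r),\qquad u_s^0=0\quad(s>r),\tag{1.3a}$$
$$\omega_s=\frac{\lambda}{k_s}+|\rho|^2,\qquad \lambda=1+\sum_{s=1}^rk_s\rho_s^2,\qquad|\rho|^2=\sum_{s=1}^r\rho_s^2,\tag{1.3b}$$
where $1\le r\le n$ and $\rho_s>0$. After a constant unitary change of the components, the $k_s$ are distinct. We assume $\lambda\ne0$ throughout, which forces $k_s\neq0$. The boundary conditions are
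$$u_s-e^{i\phi_s^{\pm}}u_s^0\to0,\qquad x\to\pm\infty,\tag{1.4}$$
with real constants $\phi_s^\pm$. They cover both the plane-wave and the mixed boundary conditions of [4].

Dark multisolitons were constructed in [5] for $n=1$ and in [6] for $n=2$. For general $n$, the dark and bright-dark formulas were stated without proof in [4]. Müller-Hoissen and Ye [7] later derived a vectorial Darboux transformation for an arbitrary seed, and further two-component solutions appear in [8, 9]. Stability has been examined for $n=2$ by numerical tests [9] and by linearization about a plane wave [10]. Nonlinear stability theorems are available for related models, such as chains of Gross-Pitaevskii solitons [11] and vector solitons on a zero background [12]. We know of no published theorem of this kind for the multi-component FL system with (1.4).

Our aim is to settle the stability of the solutions of [4] with distinct spectral parameters. The backgrounds fall into two classes.

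1) If $r=1$ and $k_1\lambda>0$, the $N$-solitons are orbitally stable in the energy space (Theorem 2). The perturbation may involve all $n$ components.

2) If $r\ge2$, or if $r=1$ and $k_1\lambda<0$, they are nonlinearly unstable (Theorem 3). In particular, two distinct wavenumbers always give instability.

The idea of transferring stability through a Bäcklund transformation comes from earlier work, for instance [13-15]. The unstable solutions are modelled on the superregular breathers of Zakharov and Gelash [16]; see [17] for the Manakov system. Two further points have to be handled here. The Cauchy problem is characteristic, and a dark soliton generally acquires a bright part when it is perturbed.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when also $B\lesssim A$. Unless stated otherwise, constants depend only on the background and on the numbers $\kappa_j$ of Theorem 1.

## 2. The $N$-soliton formula and its regularity

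### 2.1. Dressing

Let $u$ be a continuous solution of (1.2) with $u_x\in C^1(\mathbb R_t;L^2_{\rm loc})$. A *datum* for $u$ consists of a constant invertible $N\times N$ matrix $Z$, a row $f$ of length $N$, an $n\times N$ matrix $g$ and an $N\times N$ matrix $\Omega$. With $y=fZ+u^\dagger g$, these must satisfy
$$g_x=u_xf,\qquad y_x=iPf,\qquad \Omega_x=f_x^\dagger f,\tag{2.1a}$$
$$g_t=-iuy,\qquad f_t=i|u|^2f-iy,\qquad\Omega_t=-if^\dagger y,\tag{2.1b}$$
$$\Omega+\Omega^\dagger=f^\dagger f,\qquad Z^\dagger\Omega+\Omega^\dagger Z=-g^\dagger g.\tag{2.1c}$$
Given the first equation of (2.1a), the second is equivalent to $f_xZ=if-u_x^\dagger g$. For a single profile $u\in H^1_{\rm loc}$, a datum means a solution of (2.1a) and (2.1c).

The transformation below is that of [7] in another normalization. We prove it because we also need its inverse, at low regularity. We write $\Omega^{-\dagger}=(\Omega^\dagger)^{-1}$.

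**Proposition 1.** *Suppose that $\Omega$ is invertible, and put*
$$\tilde u=u-\Delta,\qquad\Delta=g\Omega^{-1}f^\dagger,\qquad\chi=1-f\Omega^{-1}f^\dagger,\qquad\tilde f=-f\Omega^{-\dagger}.\tag{2.2}$$

*(a) The function $\tilde u$ solves (1.2), and $(Z^\dagger,\tilde f,g\Omega^{-1},\Omega^{-1})$ is a datum for $\tilde u$, called the dual datum. Dressing $\tilde u$ with it returns $u$ and the original datum.*

*(b) We have $|\chi|=1$ and*
$$\tilde u_x=\chi(u_x-g\Omega^{-1}f_x^\dagger),\qquad|\tilde u_x|^2=|u_x|^2+2\,\partial_x\arg\det\Omega.\tag{2.3}$$

*(c) If $z\neq0$ is not an eigenvalue of $Z$ or $Z^\dagger$, the map*
$$(\hat f,\hat g)\mapsto(\chi^{-1}\hat f-\tilde fw,\ \hat g-g\Omega^{-1}w),\qquad w=(z-Z^\dagger)^{-1}(g^\dagger\hat g+zf^\dagger\hat f),\tag{2.4}$$
*takes solutions of (1.1a) for $u$ to solutions for $\tilde u$. Its inverse is the same map built from the dual datum.*

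*The statements that do not involve $t$ also hold for profiles.*

**Proof.** Put $G=g\Omega^{-1}$ and $Y=y\Omega^{-1}$. The first relation in (2.1c) gives
$$\chi=\frac{\det(-\Omega^\dagger)}{\det\Omega},\qquad f\Omega^{-1}=\chi\tilde f,\qquad\tilde ff^\dagger=\chi^{-1}-1.$$
Multiplying (2.1c) by $\Omega^{-\dagger}$ on the left and $\Omega^{-1}$ on the right gives (2.1c) for the dual datum. In particular $G^\dagger G=-Z\Omega^{-1}-\Omega^{-\dagger}Z^\dagger$, and hence
$$Y=\tilde fZ^\dagger+\tilde u^\dagger G,\qquad|\tilde u|^2=|u|^2-2\,{\rm Re}(Yf^\dagger).$$

Differentiation in $x$ gives the first formula in (2.3), and $\tilde f_x=-\chi^{-1}f_x\Omega^{-\dagger}$. Using $\tilde u^\dagger=u^\dagger+\tilde fg^\dagger$ and $g^\dagger u_x+Z^\dagger f_x^\dagger=-if^\dagger$, we find
$$\tilde P:=1-i\tilde u^\dagger\tilde u_x=\chi(P+iYf_x^\dagger).$$
Therefore $G_x=\tilde u_x\tilde f$, $Y_x=i\tilde P\tilde f$ and $(\Omega^{-1})_x=\tilde f_x^\dagger\tilde f$. The same identities give $|u_x-Gf_x^\dagger|^2=|u_x|^2+2\,{\rm Im}(f\Omega^{-1}f_x^\dagger)$, which is the second formula in (2.3).

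Differentiation in $t$ gives
$$G_t=-i\tilde uY,\qquad(\Omega^{-1})_t=-i\tilde f^\dagger Y,\qquad(\chi\tilde f)_t=\chi(i|u|^2\tilde f-iY),\qquad\chi_t=i\chi(|u|^2-|\tilde u|^2).$$
These imply (2.1b) for the dual datum. Since $f_{xt}=i|u|^2f_x+P^*f$, we also have
$$(u_x-Gf_x^\dagger)_t=(P+iYf_x^\dagger)\tilde u-i|u|^2(u_x-Gf_x^\dagger).$$
With the formula for $\chi_t$, this is (1.2) for $\tilde u$. The last statement in (a) follows by substitution.

For (c), let $(\check f,\check g)$ be the image and let $\hat y=z\hat f+u^\dagger\hat g$. Then $w_x=f_x^\dagger\hat f$ and $z\check f+\tilde u^\dagger\check g=\hat y-Yw$. It follows that $\check g_x=\tilde u_x\check f$ and $(\hat y-Yw)_x=i\tilde P\check f$, which is (1.1a) for $\tilde u$. Finally,
$$G^\dagger\check g+z\tilde f^\dagger\check f=-(z-Z)\Omega^{-1}w.$$
So the dual map uses $-\Omega^{-1}w$ in place of $w$, and it returns $(\hat f,\hat g)$. $\square$

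### 2.2. Regularity

From now on $Z={\rm diag}(z_1,\dots,z_N)$ is *simple*, which means that
$$z_j\ne z_l,\qquad z_j\ne z_l^*\qquad(j\ne l).\tag{2.5}$$
Real $z_j$ are allowed. Let $\psi_j=(f_j,g_j)$ be the $j$th column of $(f,g)$, and let $m_j={\rm Im}\,\Omega_{jj}$. Then (2.1c) is equivalent to
$$\Omega_{jl}=\frac{g_j^\dagger g_l+z_lf_j^*f_l}{z_l-z_j^*}\quad(j\ne l),\qquad\Omega_{jj}=\tfrac12|f_j|^2+im_j,\tag{2.6a}$$
$$|g_j|^2+|f_j|^2\,{\rm Re}\,z_j+2m_j\,{\rm Im}\,z_j=0.\tag{2.6b}$$
The differential equations reduce to (1.1) for $\psi_j$ at $z=z_j$, together with
$$m_{j,x}={\rm Im}(f_{j,x}^*f_j),\qquad m_{j,t}=-{\rm Re}(f_j^*y_j).\tag{2.7}$$
Indeed, differentiating (2.6a) gives the off-diagonal equations for $\Omega$. The two equations (2.7) are compatible, by the formula for $f_{xt}$, and they keep the left side of (2.6b) constant. Thus a datum given at $t=0$ extends to all $t$ by solving linear ordinary differential equations.

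We call $S_j=(\psi_j\psi_j^\dagger,m_j)$ the $j$th *state* and $\nu_j=|\psi_j|^2+|m_j|$ its *size*. If $u$ is bounded, then (1.1b) and (2.7) give
$$e^{-C|t|}\nu_j(x,0)\le\nu_j(x,t)\le e^{C|t|}\nu_j(x,0).\tag{2.8}$$
Rescaling the states by positive factors does not change $\Delta$. A state is *normalized* if $\nu_j=1$.

**Proposition 2.** *Suppose that all $\nu_j>0$. Then $\Omega$ is invertible, and for normalized states $\Omega^{-1}$ is bounded, locally uniformly in $Z$. The function $\Delta$ extends smoothly in $(S_1,\dots,S_N,Z)$ to a neighbourhood of the normalized states. The dual sizes satisfy $\tilde\nu_j\asymp1/\nu_j$. For fixed $z$, the map (2.4) and its inverse are bounded uniformly in $x$.*

**Proof.** If $\Omega\xi=0$, then (2.1c) gives $f\xi=0$, $g\xi=0$ and $\Omega^\dagger\xi=0$. Thus $\ker\Omega=\ker\Omega^\dagger$. The second relation in (2.1c) now gives $\Omega^\dagger Z\xi=0$, so the kernel is invariant under $Z$. If it is nonzero, it contains a coordinate vector, and the corresponding $\nu_j$ vanishes. This proves invertibility. The bounds follow because the normalized states satisfying (2.6b) form a compact set.

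By (2.6a), both $\det\Omega$ and $\Delta\det\Omega$ are linear in each $S_j$. This gives the smooth extension.

The dual of a normalized datum has all sizes positive, since otherwise (2.6a) would give a zero column of $\Omega^{-1}$. By compactness these sizes are $\asymp1$. Undoing the normalization gives $\tilde\nu_j\asymp1/\nu_j$. $\square$

### 2.3. $N$-soliton solution

Define
$$R(\kappa)=\frac\lambda\kappa-\sum_{s=1}^r\frac{k_s\rho_s^2}{\kappa+k_s}=\frac1\kappa\Big(1+\sum_{s=1}^r\frac{k_s^2\rho_s^2}{\kappa+k_s}\Big).\tag{2.9}$$
The second form shows that $R$ has no nonreal zeros. For nonreal $\kappa$, the Lax pair at $u=u^0$ and $z=R(\kappa)$ has the solution $\Psi(\kappa)$ given by
$$f=e^{i\kappa x-i\lambda t/\kappa+i|\rho|^2t},\qquad g_s=\frac{k_su_s^0}{\kappa+k_s}f\quad(s\le r),\qquad g_s=0\quad(s>r).\tag{2.10}$$
It has $y=\lambda f/\kappa$. For multiples of $\Psi(\kappa_j)$ and $\Psi(\kappa_l)$, (2.9) gives
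$$g_j^\dagger g_l+z_lf_j^*f_l=(z_l-z_j^*)\,\Omega^0_{jl},\qquad\Omega^0_{jl}=\frac{\kappa_j^*f_j^*f_l}{\kappa_j^*-\kappa_l}.\tag{2.11}$$
The matrix $\Omega^0$ satisfies the equations for $\Omega$ in (2.1a,b).

Let $\mathcal B\cong\mathbb C^{n-r}$ be the space of vectors $(f,g)$ whose entries $f,g_1,\dots,g_r$ vanish. Constant vectors in $\mathcal B$ also solve the Lax pair at $u^0$.

A *wave state* is the state of a multiple of $\Psi(\kappa)$ with
$$m={\rm Im}\,\Omega^0_{jj}=\mu(\kappa)|f|^2,\qquad \mu(\kappa)=\frac{{\rm Re}\,\kappa}{2\,{\rm Im}\,\kappa}.$$
A *flat state* is one with $\psi\in\mathcal B$. Suppose that every state is of one of these two kinds. Then $\Omega$ is block diagonal, and the flat states drop out of $\Delta$ whatever their values. On the wave block,
$$\Omega^0_{jl}-\frac{k_sf_j^*f_l}{\kappa_l+k_s}=\frac{\kappa_j^*+k_s}{\kappa_j^*}\;\Omega^0_{jl}\;\frac{\kappa_l}{\kappa_l+k_s}.$$
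Taking determinants, we obtain
$$u_s^0-\Delta_s=u_s^0\prod_{j\ \rm wave}e^{i\gamma_s(\kappa_j)},\qquad e^{i\gamma_s(\kappa)}=\frac{\kappa(\kappa^*+k_s)}{\kappa^*(\kappa+k_s)}\quad(s\le r),\tag{2.12}$$
and $\Delta_s=0$ for $s>r$.

**Theorem 1.** *Let $\kappa_1,\dots,\kappa_N$ be nonreal numbers such that $z_j=R(\kappa_j)$ satisfy (2.5). Choose $a_j\in\mathbb C\setminus\{0\}$, $b_j\in\mathcal B$ and $c_j\in\mathbb R\setminus\{0\}$ with*
$$|b_j|^2+2c_j\,{\rm Im}\,z_j=0.\tag{2.13}$$
*Put $\psi_j=a_j\Psi(\kappa_j)+b_j$ and*
$$\Omega_{jl}=\frac{\kappa_j^*f_j^*f_l}{\kappa_j^*-\kappa_l}+iC_{jl},\qquad C_{jj}=c_j,\qquad C_{jl}=\frac{b_j^\dagger b_l}{i(z_l-z_j^*)}\quad(j\ne l).\tag{2.14}$$
*Let $g^{(s)}$ be the $s$th row of $g$. Then*
$$U_s=\frac1{\det\Omega}\begin{vmatrix}\Omega&f^\dagger\\ g^{(s)}&u_s^0\end{vmatrix}\qquad(s=1,\dots,n)\tag{2.15}$$
*is a bounded real-analytic solution of (1.2) on $\mathbb R^2$ that satisfies (1.4).*

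**Proof.** By (2.11) and (2.13), these quantities form a datum for $u^0$ with positive sizes. So Propositions 1 and 2 apply.

Let $x_j$ be the point where $|f_j|^2=|c_j|$. It moves with velocity $-\lambda/|\kappa_j|^2$. The normalized $j$th state approaches a wave state on one side of $x_j$ and a flat state on the other, with error $O(e^{-|{\rm Im}\,\kappa_j||x-x_j|})$. Now (2.12) gives (1.4). $\square$

We call $U$ an *$N$-soliton*. Its *orbit* $\mathcal O$ is the set of profiles (2.15) at $t=0$ with the same $\kappa_j$ and the same signs of $c_j$. Only the positions, phases and polarizations vary along $\mathcal O$, and it contains every $U(t)$ up to constant phases.

Put $\bar k=|u_x^0|$. By (2.3) and the preceding proof, $|V_x|^2-\bar k^2=O(\sum_je^{-|{\rm Im}\,\kappa_j||x-x_j|})$ uniformly for $V\in\mathcal O$. Hence
$$\sup_{V\in\mathcal O}\big(\|V\|_{L^\infty}+\||V_x|-\bar k\|_{L^2}\big)<\infty.\tag{2.16}$$

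**Remark 1.**

1) Put $p_j=-i\kappa_j^*$. The exponentials in [4] are then $f_j^*e^{i|\rho|^2t}$. Theorem 1 of [4] is the case $b_j=0$, $c_j=1$. Its matrix $D$ is $-i\Omega$, and its constraints (2.7) say that ${\rm Im}\,z_j=0$.

2) Theorem 2 of [4] is the case where all $z_j$ are nonreal. There $\Omega={\rm diag}(p_j)D$, and $b_j$ has the entries $-\alpha_{sj}^*$. Formula (2.15) also allows dark and bright-dark solitons to occur together.

We measure perturbations by
$$d(u,V)=\inf_\vartheta\big(\|\vartheta_x\|_{L^2}+\|e^{-i\vartheta}u-V\|_{H^1}\big).\tag{2.17}$$
Here $\vartheta(x)={\rm diag}(\vartheta_1,\dots,\vartheta_n)$ is real, with $\vartheta_s=\vartheta_1$ for $s>r$. For $r=1$ it is a single scalar phase. As in the energy space of the Gross-Pitaevskii equation, slowly varying phases count as small. Note that $d(u,V)\le\|u-V\|_{H^1}$.

## 3. Stability for a single wavenumber with $k\lambda>0$

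### 3.1. Statement of the result

In this section $r=1$. We omit the index from $k,\rho,\omega,\gamma$ and assume $k\lambda>0$. Equivalently, $k>0$ or $k\rho^2<-1$. We write $u=(u_1,u')$, and $e_1$ is the first unit vector.

A *solution with initial value $u_0$* is a continuous distributional solution of (1.2) with $u(0)=u_0$ such that $e^{i\omega t}u(t)-u_0$ is bounded in $H^1$ on bounded time intervals. By (1.2), it has the regularity required in Section 2.

**Theorem 2.** *Let $r=1$ and $k\lambda>0$, and let $U$ be an $N$-soliton with orbit $\mathcal O$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $d(u_0,U(0))<\delta$, there is a unique global solution with initial value $u_0$, and*
$$\sup_{t\in\mathbb R}\ \inf_{V\in\mathcal O}d(u(t),V)<\varepsilon.$$

We first treat the plane wave. We then remove the solitons from $u_0$, evolve the remainder, and put them back with estimates that are uniform in time.

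### 3.2. The Cauchy problem

The symmetry $u(x,t)\mapsto u^*(-x,-t)$ allows us to consider only $t\ge0$.

**Proposition 3.** *If $d(u_0,u^0)\le L$, there is a solution on $[0,T]$, where $T=T(L)>0$. The function $w=e^{i\omega t}u-u_0$ satisfies $\|w(t)\|_{H^1}\le C(L)\,d(u_0,u^0)$. Moreover, $\|w_t(x,\cdot)\|_{L^2(0,T)}$ is bounded in $x$ and tends to zero as $x\to{\rm sgn}(\lambda)\infty$. The solution is unique on any interval on which it exists.*

**Proof.** We take $\lambda>0$. For $\lambda<0$ the two ends of the $x$-axis exchange roles. Constants may depend on $L$.

*Form of the equation.* Write $u_0=v^0+v^1$ and $u_{0,x}=ikv^0+v^2$, where $v^0=\rho e^{i\theta}e_1$ and
$$\|\theta_x-k\|_{L^2}+\|v^1\|_{H^1}+\|v^2\|_{L^2}\lesssim d(u_0,u^0).$$
Substitution in (1.2) gives
$$w_{xt}=\Lambda w+F,\qquad w(0)=0,\qquad\Lambda={\rm diag}(\lambda+k\rho^2,\lambda,\dots,\lambda)>0,\tag{3.1}$$
$$F=F_0(x)+\Lambda_1w_x+2k\rho^2e^{2i\theta}w_1^*e_1+e^{i\theta}q(w)+F_4.$$
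Here $\|F_0\|_{L^2}\lesssim d(u_0,u^0)$, the matrix $\Lambda_1$ is constant, and $q$ is quadratic in $(w,w^*)$ with constant coefficients. Each term of $F_4$ is the product of a bounded factor, a factor $A\in\{v^1,v^2,w_x\}$ and a factor $B\in\{w,w_x\}$, up to conjugation. At most one of the three factors is unbounded.

We apply the identity
$$e^{il\theta}h=\frac{(e^{il\theta}h)_x-e^{il\theta}h_x}{ilk}-\frac{\theta_x-k}{k}e^{il\theta}h$$
with $(l,h)=(2,w_1^*)$ and with $(l,h)=(1,q(w))$. This splits $F$ as $\partial_xF_1+F_2+F_3$, where:

- $F_1$ is $\Lambda_1w$ plus constant multiples of $e^{2i\theta}w_1^*e_1$ and $e^{i\theta}q(w)$;
- $F_2=F_0+i\rho^2e^{2i\theta}w_{1,x}^*e_1$;
- $F_3$ has the form of $F_4$, with $\theta_x-k$ also allowed as $A$.

For $T\le1$, use the norm
$$\|w\|_T=\|w\|_{L^\infty_tL^2_x}+T^{1/2}\|w_{xt}\|_{L^\infty_tL^2_x}$$
on functions with $w_x(0)=0$. It controls $\|w\|_{L_t^\infty H^1}$ and $\|w_x\|_{L^2_xL^\infty_t}$. We estimate $A$ in $L^2_xL^\infty_t$ and $B$ in $L^2_xL^2_t$. On any fixed ball this gives
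$$\|F_1\|_{L^2_tH^1}+\|F_{2,t}\|_{L^1_tL^2_x}+\|F_3\|_{L^1_xL^2_t}\lesssim T^{1/2}\|w\|_T,\qquad\|F-F_0\|_{L^\infty_tL^2_x}\lesssim\|w\|_T.\tag{3.2}$$
The same bounds hold for differences.

*The linear problem.* Regard $F_1,F_2,F_3$ as given. Put $\phi=w+\Lambda^{-1}F_2$, $W=w_t-F_1$ and $H=F_1+\Lambda^{-1}F_{2,t}$. Then (3.1) becomes
$$W_x=\Lambda\phi+F_3,\qquad\phi_t=W+H,\qquad\phi(0)=\Lambda^{-1}F_0.$$
For continuous compactly supported data, Volterra iteration gives a solution that vanishes for large positive $x$. Integrate
$$\partial_t(\phi^\dagger\Lambda\phi)-\partial_x|W|^2=2\,{\rm Re}(\phi^\dagger\Lambda H-W^\dagger F_3)$$
over $(x,\infty)\times(0,t)$. The result is
$$\|\phi\|_{L^\infty_tL^2_x}+\|W\|_{L^\infty_xL^2_t}\lesssim\|F_0\|_{L^2}+\|H\|_{L^1_tL^2_x}+\|F_3\|_{L^1_xL^2_t}.\tag{3.3}$$
By density, the solution and (3.3) extend to all data for which the right side is finite, and $\|W(x,\cdot)\|_{L^2}\to0$ as $x\to+\infty$.

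*Conclusion.* Equation (3.1) bounds $w_{xt}$. By (3.2) and (3.3), the solution map is therefore a contraction for small $T$, on a ball of radius $C\|F_0\|_{L^2}$. The assertion about $w_t$ follows from $w_t=W+F_1$.

The problem $w_{xt}=\Lambda w$, $w(0)=0$ has only the zero solution in $L_t^\infty L_x^2$, as one sees by taking Fourier transforms away from frequency zero. Any solution of the nonlinear problem has finite $\|w\|_T$, by (3.1), and so it is a fixed point of the same map. The difference estimates give uniqueness on short intervals, and hence on the whole interval of existence. $\square$

Define
$$\mathcal E(u)=\int\big(|u_x-iku|^2+(|u_1|-\rho)^2+|u'|^2\big)\,dx.$$
If $\mathcal E(u)$ or $d(u,u^0)$ is small, then $u_1$ has no zeros. Taking $\theta=\arg u_1$ in (2.17) then shows that $\mathcal E(u)\asymp d(u,u^0)^2$.

**Proposition 4.** *If $d(u_0,u^0)$ is small, the solution is global and $\sup_td(u(t),u^0)\lesssim d(u_0,u^0)$.*

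**Proof.** Let $\theta=\arg u_1$, $j={\rm Im}(u^\dagger u_x)$ and $J={\rm Im}(u^\dagger u_t)$. Split $j=j_1+j'$ and $J=J_1+J'$ according to $u=(u_1,u')$. Put $\beta={\rm sgn}(k)/k^2$.

By (1.2), each row of the following table satisfies $\partial_t(\text{density})=\partial_x(\text{flux})$. The identities are valid at our regularity because $u_x,u_t,u_{xt}\in L^2_{\rm loc}$.
$$\begin{array}{c|c|c}\text{density}&\text{flux}&\text{coefficient}\\ \hline |u|^2(1+j)&|u_t|^2+|u|^2J&1\\ |u_x|^2&|u|^2&\beta\\ j_1&-J_1-|u|^2|u_1|^2&-\omega-\beta k\\ j'&-J'-|u|^2|u'|^2&-\rho^2\\ \theta_x&\theta_t&\rho^2(\rho^2+k^{-1}-\beta k)\end{array}$$

Add the rows with the indicated coefficients and subtract the values at $u^0$. This gives $\partial_tE=\partial_xF$. Put $\eta=|u_1|^2-\rho^2$, $K=\theta_x-k$ and $W=\theta_t+\omega$. The linear terms cancel, and
$$E=k\eta^2+(\beta k-k^{-1})\eta K+\beta\rho^2K^2+\beta(\partial_x|u_1|)^2+\beta|u_x'|^2+\lambda|u'|^2+\cdots,$$
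$$F=\beta k\eta^2+(\beta k-k^{-1})\eta W+\rho^2W^2+(\partial_t|u_1|)^2+|u_t'+i\rho^2u'|^2+\beta\lambda|u'|^2+\cdots.$$
In each line, the omitted terms are bounded by $C(|\eta|+|u'|)$ times the sum of the squares of the displayed variables.

Both quadratic forms are definite if $(\beta k-k^{-1})^2<4\beta k\rho^2$. For $k>0$ the left side is zero. For $k<0$ the condition reads $|k|\rho^2>1$, which is our assumption. Thus, for small perturbations,
$$\mathcal H:={\rm sgn}(k)\int E\,dx\asymp\mathcal E,\qquad0\le F\lesssim|u_t+i\omega u|^2+\eta^2+|u'|^2.$$

By Proposition 3, the perturbation stays small on an interval $[0,T]$ of fixed length, and $\int_0^TF\,dt\to0$ as $x\to{\rm sgn}(k)\infty$. At the other end, $F\ge0$ can only decrease $\mathcal H$. Hence $\mathcal H(t)\le\mathcal H(0)$ on $[0,T]$. We can therefore repeat the step indefinitely with the same constants. $\square$

### 3.3. The Lax pair near the plane wave

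If $\kappa$ is nonreal, the second root $\kappa'$ of $R=R(\kappa)$ lies in the opposite half-plane. For real $z=R(\kappa)$ this holds because $\kappa'=\kappa^*$. For nonreal $z$ no root can be real, so it is enough to let $z\to\pm i\infty$. The roots then behave like $\lambda/z$ and $-k-k\rho^2/z$, and $k\lambda>0$ gives the claim.

Let $I$ be the line or a half-line, and suppose that on $I$
$$u=e^{i\theta}(\rho e_1+w),\qquad\delta=\|\theta_x-k\|_{L^2(I)}+\|w\|_{H^1(I)}\ \text{ is small}.$$
In the rest of this section we use $\psi=(e^{i\theta}f,g)$. This leaves $\Omega$ unchanged and multiplies $\Delta$ by $e^{-i\theta}$. Put $v(\kappa)=(1,k\rho e_1/(\kappa+k))$. The *decaying end* of $\kappa$ is the end of the $x$-axis at which $e^{i\kappa x}\to0$.

**Lemma 1.** *Let $\kappa$ vary in a small neighbourhood of a fixed nonreal number, and let $z=R(\kappa)$.*

*(a) There is a matrix $Q$ with $\|Q\|_{H^1(I)}\lesssim\delta$ such that the solutions of (1.1a) are*
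$$\psi=(1+Q)\big(a\,v(\kappa)+a'v(\kappa')+b\big),\qquad b(x)\in\mathcal B,$$
*where*
$$a_x=(i(\kappa+k)+D)a,\qquad a_x'=(i(\kappa'+k)+D')a',\qquad b_x=D_0b.$$
*Here $\|D\|_{L^2}+\|D'\|_{L^2}\lesssim\delta$ and $\|D_0\|_{L^1\cap L^2}\lesssim\delta^2$. These objects are holomorphic in $z$ and continuous in $(\theta_x-k,w)$.*

*(b) Suppose that $I$ contains the decaying end of $\kappa$, that $\psi$ is bounded there, and that $m_x={\rm Im}(f_x^*f)$. Then $a'=0$, and $b$ and $m$ have limits $b_\infty$ and $c_\infty$ at that end. Moreover, $m=\mu(\kappa)|a|^2+c+m^\sharp$, where*
$$\|b-b_\infty\|_{L^\infty}+\|b_x\|_{L^2}\lesssim\delta^2|b_\infty|,\qquad\|c-c_\infty\|_{L^\infty}+\|c_x\|_{L^2}\lesssim\delta^2|b_\infty|^2,$$
$$|m^\sharp|\le\min(h,C\delta)\big(|a|^2+|a||b_\infty|\big),\qquad|m_x^\sharp|\le h\big(|a|^2+|a||b_\infty|\big),$$
*for a function $h$ with $\|h\|_{L^2}\lesssim\delta$. In particular, $|m-c_\infty|\lesssim|\psi|^2$. If (2.6b) holds, then $|b_\infty|^2+2c_\infty{\rm Im}\,z=0$.*

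**Proof.** Write $e^{-i\theta}u_x=ik\rho e_1+q$, so that $\|q\|_{L^2}\lesssim\delta$. Equation (1.1a) becomes $\psi_x=(A+B)\psi$, with
$$A=\begin{pmatrix}ik+i/z&ik\rho e_1^\dagger/z\\ ik\rho e_1&0\end{pmatrix},\qquad B=\begin{pmatrix}i(\theta_x-k)&-q^\dagger/z\\ q&0\end{pmatrix}.$$
Extend $B$ by zero outside $I$. The matrix $A$ has the eigenvalues $i(\kappa+k)$, $i(\kappa'+k)$ and $0$, on $v(\kappa)$, $v(\kappa')$ and $\mathcal B$ respectively. Their real parts are distinct.

We block-diagonalize in the manner of Harris and Lutz [18]. Let $\Pi$ denote the block diagonal part for this splitting, and solve for an off-diagonal $Q$ in
$$Q_x=[A,Q]+(1-\Pi)(B+BQ)-Q\,\Pi(B+BQ).$$
On off-diagonal matrices, $\partial_x-[A,\cdot]$ is invertible from $H^1$ to $L^2$. The contraction principle gives $Q$ and its dependence on the parameters. The transformed coefficient is $A+\Pi(B+BQ)$. The $\mathcal B$-block of $B$ is zero, so $D_0$ is a block of $BQ$. This proves (a).

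Since $|\int_x^{x'}D|\lesssim\delta|x-x'|^{1/2}$, and likewise for $D'$, the coefficients $a$ and $a'$ grow and decay exponentially. Thus $a'=0$ in (b), and the bounds on $b$ follow from those on $D_0$.

In $m_x={\rm Im}(f_x^*f)$, the two factors are, up to a common phase,
$$f=a+O\big(|Q|(|a|+|b|)\big),\qquad f_x=i\kappa a+O\big((|Q|+|q|)(|a|+|b|)\big).$$
Therefore $(m-\mu|a|^2)_x$ is a sum of two parts. The first is quadratic in $b$, with a coefficient that is $O(\delta^2)$ in $L^1\cap L^2$. We call it $c_x$. The second is bounded by $h_1(|a|^2+|a||b_\infty|)$, where $\|h_1\|_{L^2}\lesssim\delta$. Its integral from the decaying end is $m^\sharp$.

For $x'$ between $x$ and that end, $|a(x')|\lesssim e^{-|{\rm Im}\,\kappa||x-x'|/2}|a(x)|$. Young's inequality now gives the bounds on $m^\sharp$. The last statement is the limit of (2.6b). $\square$

### 3.4. Adding the solitons

Consider a datum for a profile near $u^0$, with spectral parameters $\hat z_j=R(\hat\kappa_j)$. We say that it is *of soliton type* if, for each $j$:

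- at the decaying end of $\hat\kappa_j$, the size $\nu_j$ stays between two positive constants, and the limit of $m_j$ has the sign of the constant $c_j$ of $U$;
- at the other end, $\nu_j\to\infty$.

**Lemma 2.** *Suppose that $\delta=d(u,u^0)$ and $\delta'=\max_j|\hat\kappa_j-\kappa_j|$ are small, and that $\tilde u$ is obtained from $u$ by a datum of soliton type. Then there is $V\in\mathcal O$, with centres $x_j$, such that*
$$d(\tilde u,V)\lesssim\delta+\sqrt{\delta'},\qquad\Big\|\tilde u-u\exp\Big(i\sum_j\frac{\gamma(\hat\kappa_j)}{1+e^{2(x-x_j){\rm Im}\,\kappa_j}}\Big)\Big\|_{H^1}\lesssim1.\tag{3.4}$$
*The constants do not depend on the $x_j$.*

**Proof.** Apply Lemma 1(b) to the $j$th column, on the whole line. If $c_\infty=0$, then $b_\infty=0$ and $\nu_j\to0$ at the decaying end. If $a\equiv0$, then $\nu_j$ is bounded. Both cases are excluded.

Scale the column so that $|c_\infty|=1$. Then $|b_\infty|^2=2|{\rm Im}\,\hat z_j|$ and $\nu_j\asymp1+|a|^2$. Choose $x_j$ with $|a(x_j)|=1$, and put
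$$\zeta_j=(\tau_j,\alpha_j)=\frac{(|a|^2,a)}{1+|a|^2},\qquad\pi_j=(\hat\kappa_j,b,c).$$
With $v=v(\hat\kappa_j)$ and $\mu=\mu(\hat\kappa_j)$, Lemma 1 gives
$$\frac{S_j}{1+|a|^2}=\Big(\tau_jvv^\dagger+\alpha_jvb^\dagger+\alpha_j^*bv^\dagger+(1-\tau_j)bb^\dagger,\ \ \tau_j\mu+(1-\tau_j)c\Big)+O_{H^1}(\delta).\tag{3.5}$$

Let $V\in\mathcal O$ be the soliton whose coefficients are
$$a^0=a(x_j)e^{i(\kappa_j+k)(x-x_j)},\qquad c^0=c_\infty,$$
with $b^0$ the nonnegative multiple of $b_\infty$ that satisfies (2.13). If $z_j$ is real, this means $b^0=0$. The states of $V$ are given exactly by the main term of (3.5), with variables $\zeta^0$ and constants $\pi^0$.

We have $|\log(a/a^0)|\lesssim\delta|x-x_j|^{1/2}+\delta'|x-x_j|$, while $\zeta^0_j$ converges exponentially at both ends. Together with Lemma 1, this gives
$$\|\zeta-\zeta^0\|_{H^1}\lesssim\delta+\delta',\qquad\|\pi-\pi^0\|_{L^\infty}+\|\pi_x\|_{L^2}\lesssim\delta+\sqrt{\delta'}.\tag{3.6}$$

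The difference $\pi-\pi^0$ need not lie in $L^2$, so we must use (2.12). Evaluate $\Delta$ on the main terms of (3.5), and define
$$\Gamma=\sum_j\tau_j\gamma(\hat\kappa_j),\qquad\Phi(\zeta;\pi)=e^{-i\Gamma}(\rho e_1-\Delta)-\rho e_1.$$
By Proposition 2, $\Phi$ is smooth near the compact closure of the values of $(\zeta^0;\pi^0)$. By (2.12), it vanishes for every $\pi$ whenever each $\zeta_j$ is $(0,0)$ or $(1,0)$.

The distance of $\zeta^0$ from this finite set, and also $|\zeta_x^0|$, are $O(\sum_je^{-|{\rm Im}\,\kappa_j||x-x_j|})$. Changing $\pi^0$ to $\pi$ therefore changes $\Phi$ by at most $C|\pi-\pi^0|$ times this localized function. Using the chain rule for the derivative, (3.6) yields
$$\|\Phi(\zeta;\pi)-\Phi(\zeta^0;\pi^0)\|_{H^1}\lesssim\delta+\sqrt{\delta'},\qquad\|\Phi(\zeta;\pi)\|_{H^1}\lesssim1.$$
Finally,
$$\tilde u=e^{i(\theta+\Gamma)}\big(\rho e_1+\Phi(\zeta;\pi)+O_{H^1}(\delta)\big),\qquad V=e^{i(kx+\Gamma^0)}\big(\rho e_1+\Phi(\zeta^0;\pi^0)\big).$$
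Taking $\vartheta=\theta-kx+\Gamma-\Gamma^0$ in (2.17) gives the first bound in (3.4). The second follows from the formula for $\tilde u$ and from (3.6). $\square$

### 3.5. Removing the solitons

**Lemma 3.** *Suppose that $d(u_p,U(0))\to0$ as $p\to\infty$. For large $p$, the profile $u_p$ is obtained from a profile $u_p^\flat$ by a datum of soliton type. Its parameters satisfy $\hat\kappa_{j,p}\to\kappa_j$, and $d(u_p^\flat,u^0)\to0$.*

**Proof.** After multiplication by constant phases, $u_p=e^{i\vartheta_p}(U+w_p)$, where $\vartheta_p(0)=0$ and $\|\vartheta_{p,x}\|_{L^2}+\|w_p\|_{H^1}\to0$. Thus $u_p\to U$ in $H^1_{\rm loc}$. Fix $L_0$ so large that Lemma 1 applies to $U$, and to $u_p$ for large $p$, on both half-lines $\pm x\ge L_0$. The objects in that lemma converge as $p\to\infty$.

*Step 1: the spectral parameters.* Fix $j$ and suppose that ${\rm Im}\,\kappa_j<0$. In the opposite case, exchange the two ends.

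For $\kappa$ near $\kappa_j^*$, let $\psi_p$ be the solution of (1.1a) for $u_p$ that has $a'=0$, $b=0$ and $a(L_0)=1$ on the right half-line. Up to a factor, it is the only solution that tends to zero at $+\infty$. Let $E_p(z)$ be its coefficient $a(-L_0)$ on the left half-line. Then $E_p(z)=0$ exactly when $\psi_p$ is bounded at $-\infty$. The functions $E_p$ are holomorphic, and they converge uniformly to the corresponding function $E$ for $U$.

By Proposition 2, the $j$th size of the dual datum of $U$ tends to zero at $+\infty$ and stays between two positive constants at $-\infty$. Its $j$th column is nonzero, since otherwise $\tilde m_j$, and hence that size, would be constant. Therefore $E(z_j^*)=0$.

For nearby $z\ne z_j^*$, the map (2.4) from $u^0$ to $U$ is bounded and has a bounded inverse. For $u^0$, the solution that decays at $+\infty$ is unbounded at $-\infty$. Hence $E(z)\ne0$. By Hurwitz's theorem, $E_p$ has a zero $\hat z_{j,p}^*$ that tends to $z_j^*$.

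*Step 2: the datum.* Take $\psi_p$ at this zero and put $m_p=-\int_x^\infty{\rm Im}(f_x^*f)\,dx'$. The left side of (2.6b) is constant and tends to zero at $+\infty$, so (2.6b) holds. The same construction applies whether or not the zero is real.

Doing this for each $j$ gives a datum $\mathcal D_p$ for $u_p$. After constant rescalings, it converges in $H^1_{\rm loc}$ to the dual datum of $U$. Let $u_p^\flat$ be the dressed profile. Then $u^\flat_p\to u^0$ in $H^1_{\rm loc}$.

The $j$th size of $\mathcal D_p$ tends to zero at $+\infty$. At $-\infty$, apply Lemma 1(b) with the root $\kappa'$. The limits $(b_\infty,c_\infty)$ converge to those for $U$, for which $c_\infty\neq0$. So the size stays between two positive constants there. By Propositions 1 and 2, the dual of $\mathcal D_p$ dresses $u_p^\flat$ back to $u_p$, and its sizes behave as required for soliton type.

*Step 3: smallness.* For $L\ge L_0$, apply Lemma 1(b) to the columns of $\mathcal D_p$ on the half-lines $\pm x\ge L$. In this step, "small" means tending to zero when first $p\to\infty$ and then $L\to\infty$. The number $\delta$ of Lemma 1 is small.

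On $x\ge L$ we have $b_\infty=c_\infty=0$. The $j$th state, divided by $|a|^2$, is therefore a wave state up to $O_{H^1}(\delta)$.

On $x\le-L$, the state is the flat state $(bb^\dagger,c)$ up to $O_{H^1}(\delta+|a'(-L)|)$. The number $a'(-L)$ is small, because the corresponding column for $U$ approaches $\mathcal B$ at $-\infty$.

By (2.12), on each half-line $u_p^\flat$ equals a constant phase times $e^{i\theta}\rho e_1$, up to an error that is small in $H^1$. Together with the convergence on $[-L,L]$, this gives $\mathcal E(u_p^\flat)\to0$.

*Step 4: the signs.* If $z_j$ is nonreal, the sign of the limit of $m_j$ is fixed by $|b_\infty|^2+2c_\infty{\rm Im}\,\hat z_{j,p}=0$.

If $z_j$ is real, the datum of $U$ has $\psi_j\to0$ and $m_j\to c_j$ at the decaying end. Choose a point at which $|\psi_j|^2$ and $|m_j-c_j|$ are much smaller than $|c_j|$. The dual of $\mathcal D_p$ converges to the datum of $U$ at this point. The bound $|m-c_\infty|\lesssim|\psi|^2$ of Lemma 1(b), applied to $u_p^\flat$, then gives ${\rm sgn}\,c_\infty={\rm sgn}\,c_j$. $\square$

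### 3.6. Proof of Theorem 2

It suffices to consider a sequence with $d(u_p,U(0))\to0$. Take $u_p^\flat$ and its datum from Lemma 3. By Proposition 4, $u_p^\flat$ generates a global solution, and $\sup_td(u_p^\flat(t),u^0)\to0$.

Extend the datum to all $t$. By (2.8), the behaviour of the sizes at both ends is preserved. At the decaying end, $\psi_j$ is bounded and $f_j\to0$, so (2.7) shows that the limit of $m_j$ is constant in time. The datum is therefore of soliton type for every $t$.

Propositions 1 and 2 give a global dressed solution $u_p(t)$ that equals $u_p$ at $t=0$. Lemma 2 gives
$$\sup_t\inf_{V\in\mathcal O}d(u_p(t),V)\to0.$$

It remains to check that this solution lies in the uniqueness class. By (2.8) and $\nu_j\asymp1+|a|^2$, the centres $x_j(t)$ are bounded on bounded time intervals. Now use the second bound in (3.4), and the fact that $e^{i\omega t}u_p^\flat(t)-u_p^\flat(0)$ is bounded in $H^1$ on such intervals. It follows that the same is true of $e^{i\omega t}u_p(t)-u_p(0)$. Uniqueness follows from Proposition 3. $\square$

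## 4. Instability for all other backgrounds

### 4.1. Statement of the result

**Theorem 3.** *Suppose that $r\ge2$, or that $r=1$ and $k_1\lambda<0$. Let $U$ be an $N$-soliton with orbit $\mathcal O$. For all small $\varepsilon>0$ there is a bounded real-analytic solution $u^\varepsilon$ of (1.2), satisfying (1.4), such that*
$$d(u^\varepsilon(0),U(0))\lesssim\big(\varepsilon\log\varepsilon^{-1}\big)^{1/2},\qquad\liminf_{t\to\infty}\ \inf_{V\in\mathcal O}d(u^\varepsilon(t),V)\gtrsim\varepsilon^{-1/4}.$$
*The constants may depend on $U$, but not on $\varepsilon$.*

### 4.2. Existence of an unstable mode

**Lemma 4.** *Under the assumptions of Theorem 3, there are infinitely many $z_0$ in the upper half-plane at which $R(\kappa)=z_0$ has two distinct simple roots $\kappa,\kappa'$ with*
$$K_0:=\kappa-\kappa'\in\mathbb R,\qquad\frac{d(\kappa-\kappa')}{dz}\ne0,\qquad|\kappa|\ne|\kappa'|.\tag{4.1}$$

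**Proof.** The function $R$ has degree $r+1$, and $R(\kappa)\sim1/\kappa$ at infinity. The curve $R(\kappa)=z$ is irreducible, so any branch $\kappa(z)$ can be continued to any other. Exactly one branch has a pole at $z=0$. Continuing a given branch to this one proves the following fact.

$(*)$ No nontrivial linear combination of distinct branches is constant.

*Step 1.* Let $H$ be the upper half-plane with the critical values of $R$ removed. We claim that two roots have equal imaginary parts at some point of $H$. Suppose not. Then the roots $\kappa_{\max}$ and $\kappa_{\min}$ with the largest and smallest imaginary parts are single-valued and holomorphic on $H$.

Consider a real interval that contains neither $0$ nor a critical value. If all roots are real on it, so are the boundary values of $\kappa_{\max}$ and $\kappa_{\min}$. Otherwise, by $(*)$, two branches with positive imaginary parts can have equal imaginary parts only at isolated points of the interval. The boundary values of $\kappa_{\max}$ and $\kappa_{\min}$ are then complex conjugates.

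In both cases, their sum and product are real. By Schwarz reflection, these are single-valued algebraic functions, and hence rational. Irreducibility then forces $r+1=2$.

In that case $k_1\lambda<0$, so the two residues of $R$ have the same sign. Thus $R'\neq0$ on the real axis, and ${\rm Im}\,R\ne0$ off it. The two critical points are therefore nonreal, and one critical value lies in the upper half-plane. The two roots are interchanged around it, which contradicts their being single-valued. This proves the claim.

*Step 2.* By $(*)$, the difference $\kappa-\kappa'$ of these two roots is not constant. Hence it is real along an analytic arc in $H$, and its derivative has only isolated zeros.

Suppose that $|\kappa|=|\kappa'|$ along a subarc. Then $\kappa'=-\kappa^*$ there, so $R(-\kappa)=z^*=R(-\kappa')$. The identity $R(-\kappa(z))=R(-\kappa'(z))$ persists under analytic continuation. Continue to $z\to\infty$ in such a way that $\kappa\sim\lambda/z$. Then $\kappa'+k_s\sim-k_s\rho_s^2/z$ for some $s$, and $R(-\kappa)\sim-z$.

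For $R(-\kappa')$ to have the same behaviour, there must be an index $l$ with $k_l=-k_s$ and $k_l\rho_l^2=k_s\rho_s^2$. This is impossible. So (4.1) holds on the arc, apart from isolated points. $\square$

### 4.3. Proof of Theorem 3

Choose $z_0$ as in Lemma 4, different from all $z_j$ and $z_j^*$. Define $z_\pm$ near $z_0$ by
$$\kappa(z_\pm)-\kappa'(z_\pm)=K_0\mp i\varepsilon,$$
and denote the corresponding roots by $\kappa_\pm$ and $\kappa_\pm'$. Add to the datum of $U$ the two columns
$$\psi_{N+1}=\Psi(\kappa_+)+\Psi(\kappa_+'),\qquad\psi_{N+2}=\Psi(\kappa_-^*)+c\,\Psi(\kappa_-'^*),\tag{4.2}$$
with spectral parameters $z_+$ and $z_-^*$. The constant $c$, with $|c|=1$, is chosen below.

Condition (2.5) holds, and (2.6b) determines the two new $m_j$. The new entries of $\Omega$ are sums of terms of the form (2.11). Let $u^\varepsilon$ be the dressed solution. It is bounded and real-analytic by Proposition 2, and it satisfies (1.4) by (2.12).

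*Step 1: the initial distance.* At $t=0$, the ratio of the two exponentials in each column of (4.2) is $\xi=e^{(iK_0+\varepsilon)x}$. Divide each of these columns by its second exponential and by $(1+|\xi|^2)^{1/2}$, and normalize the other columns. Then
$$\Omega_{N+2,N+1}=\frac{A|\xi|^2+c^*A'}{1+|\xi|^2}+O(1),\qquad A=\frac{\kappa_-}{\kappa_--\kappa_+},\qquad A'=\frac{\kappa_-'}{\kappa_-'-\kappa_+'}.$$
Both $|A|$ and $|A'|$ are $\asymp1/\varepsilon$. Choose $c$ so that $A$ and $c^*A'$ have the same argument. Then $|\Omega_{N+2,N+1}|\asymp1/\varepsilon$ for all $x$. By (2.1c), the same holds for $\Omega_{N+1,N+2}$.

All the other entries are bounded. The block $\Omega_N$ that belongs to $U$ has a bounded inverse, by Proposition 2. Taking its Schur complement gives
$$\Omega^{-1}=(\Omega_N^{-1}\oplus0)+O(\varepsilon).\tag{4.3}$$
By (2.2) and (2.3), $u^\varepsilon-U$ and its $x$-derivative are $O(\varepsilon)$, uniformly in $x$.

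As $x\to+\infty$, the new states tend to the wave states of $\kappa_+$ and $\kappa_-^*$. By (2.12), they change the phase of the $s$th component by
$$\vartheta_s^+=\gamma_s(\kappa_+)-\gamma_s(\kappa_-)=O(\varepsilon).$$
The primed roots give $\vartheta_s^-=O(\varepsilon)$ at $-\infty$.

On each half-line, divide every column by its dominant term. The entries of $\Omega$ then approach their limits with error $O(\varepsilon^{-1}e^{-\varepsilon|x|})$, and $\Omega^{-1}$ is bounded, by (4.3). Consequently, for $\pm x\ge0$,
$$|u^\varepsilon-e^{i\vartheta^\pm}U|+|\partial_x(u^\varepsilon-e^{i\vartheta^\pm}U)|\lesssim\min\big(\varepsilon,\ \varepsilon^{-1}e^{-\varepsilon|x|}\big).$$
In (2.17), take $\vartheta$ to interpolate linearly between $\vartheta^-$ and $\vartheta^+$ on $[-1,1]$. This proves the first bound of the theorem.

*Step 2: large times.* At time $t$, the ratios $\xi_+$ and $\xi_-$ of the exponentials in the two columns (4.2) satisfy
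$$|\xi_\pm|=e^{\varepsilon x\pm\Gamma_\pm t},\qquad\Gamma_\pm=\lambda\,{\rm Im}\Big(\frac1{\kappa_\pm}-\frac1{\kappa_\pm'}\Big).$$
As $\varepsilon\to0$, both $\Gamma_\pm$ tend to $\lambda\,{\rm Im}\,\kappa\,(|\kappa'|^{-2}-|\kappa|^{-2})$. This is nonzero by (4.1).

Fix a small $\varepsilon$ and let $t\to\infty$ in a window of fixed length that moves with velocity $-\Gamma_+/\varepsilon$. This velocity differs from $\Gamma_-/\varepsilon$ and from the velocities of all the solitons. So in the window, every normalized state except the $(N+1)$th approaches a wave state or a flat state, together with its $x$-derivative.

The flat states contribute a constant factor to $\det\Omega$. By the Cauchy determinant formula, eliminating the wave states multiplies a term $\Omega^0_{ab}$ of (2.11) by $B(\kappa_a)^*B(\kappa_b)$, where
$$B(\kappa)=\prod_{j\ \rm wave}\frac{\kappa-\kappa_j}{\kappa-\kappa_j^*}.$$
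The numbers $B(\kappa_+)$ and $B(\kappa_+')$ are finite and nonzero. Put $\xi=\xi_+B(\kappa_+)/B(\kappa_+')$ and omit the subscript $+$ on the roots. Formula (2.3) gives, uniformly in the window,
$$|u_x^\varepsilon|^2-\bar k^2-2\,\partial_x\arg\mathcal T(\xi)\to0,$$
$$\mathcal T(\xi)=\frac{\kappa'^*}{\kappa'^*-\kappa'}+\frac{\kappa'^*}{\kappa'^*-\kappa}\,\xi+\frac{\kappa^*}{\kappa^*-\kappa'}\,\xi^*+\frac{\kappa^*}{\kappa^*-\kappa}\,|\xi|^2.$$
Since $\xi_x=(iK_0+\varepsilon)\xi$, for small $|\xi|$ we have
$$\partial_x\arg\mathcal T={\rm Im}\Big[\frac{\kappa'^*-\kappa'}{\kappa'^*-\kappa}\Big(1-\frac\kappa{\kappa'}\Big)(iK_0+\varepsilon)\,\xi\Big]+O(|\xi|^2).$$
The coefficient of $\xi$ stays away from zero as $\varepsilon\to0$.

Take as the window the interval on which $\eta\le|\xi|\le2\eta$, where $\eta$ is small and independent of $\varepsilon$. Its length is $\varepsilon^{-1}\log2$, and on it $\xi$ oscillates with the fixed wavenumber $K_0\ne0$. Hence
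$$\liminf_{t\to\infty}\||u_x^\varepsilon(t)|-\bar k\|_{L^2}\gtrsim\varepsilon^{-1/2}.\tag{4.4}$$

On the other hand, if $u=e^{i\vartheta}(V+w)$ with $V\in\mathcal O$, then $||u_x|-|V_x||\le|w_x|+|\vartheta_x|(|V|+|w|)$. With (2.16), this gives
$$\||u_x|-\bar k\|_{L^2}\lesssim1+d(u,V)^2.$$
Comparison with (4.4) proves the second bound. $\square$

**Remark 2.**

1) Theorems 2 and 3 together show that an $N$-soliton is orbitally stable if and only if $r=1$ and $k_1\lambda>0$. The criterion does not involve $n$, $N$ or the soliton parameters.

2) Three cases are not covered: mixed signs $\sigma_j$, the degenerate backgrounds with $\lambda=0$, and coinciding spectral parameters that violate (2.5). Equality of the signs is used in Propositions 2 and 4 and in Lemma 4.
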